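# Two periods suffice: a sharp existence criterion for periodic solutions of superlinear equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a $T$-periodic superlinear second order equation has a $T$-periodic solution as soon as one of its solutions is defined on a closed interval of length $2T$. This weakens the continuability hypothesis in a theorem of Gidoni and in its extension to planar systems by Cagnetta and Gidoni. The criterion is sharp. We construct a real-analytic superlinear equation $\ddot x+f(t,x)=0$ that has solutions on an open interval of length $2T$, but all of whose solutions blow up. This answers in the negative Gidoni's question whether his continuability condition always holds.

## 1. Introduction

Throughout, right-hand sides are Carathéodory functions, $T$-periodic in $t$, and Cauchy problems are assumed to have unique solutions. We write $L^1_T$ for the nonnegative, $T$-periodic, locally integrable functions.

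### Known results

Consider
$$\ddot x+f(t,x)+p(t,x,\dot x)=0, \tag{1}$$
where
$$\lim_{|x|\to\infty}\frac{f(t,x)}{x}=+\infty\ \text{ uniformly in } t,\qquad |p(t,x,y)|\le \gamma(t)+C|x|,\quad \gamma\in L^1_T. \tag{2}$$

If $f$ does not depend on $t$, a $T$-periodic solution exists by work of Fučík–Lovicar [4] and Struwe [11]. If $f$ depends on $t$, solutions can blow up in finite time (Coffman–Ullrich [2]). Jacobowitz [7] and Hartman [6] obtained infinitely many periodic solutions when $p=0$ and $f(t,0)=0$.

For the general equation, Gidoni [5] proved that a $T$-periodic solution exists under the following hypothesis.

> **(A5)** For every $\bar t\in[0,T]$, the solution with $x(\bar t)=\dot x(\bar t)=0$ is defined on $[0,T]$.

He deduced a necessary and sufficient condition (A5\*), in which the data $(0,0)$ are replaced by $(a(\bar t),\dot a(\bar t))$ for some $T$-periodic function $a$. He asked whether (A5\*) always holds.

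Cagnetta and Gidoni [1] extended the theorem in 2026 to planar systems, again assuming that all solutions through the origin are continuable. They report a further use of the technique in [10], which I have not consulted. Feltrin, Fonda and Sfecci [3] found periodic solutions of $\ddot x+\lambda f(t,x)=0$ for small $\lambda>0$, without assuming uniqueness.

Massera's theorem [9] derives a periodic solution of a planar system from a single bounded solution. It requires *all* solutions to be continuable to the future.

### New results

We consider
$$\ddot x+g(t,x,\dot x)=0 \tag{3}$$
under the following conditions, required for a.e. $t$.

* **(G1)** For every $R$ there is $c_R\in L^1_T$ such that $|g(t,x,y)|\le c_R(t)(1+|y|)$ whenever $|x|\le R$.
* **(G2)** There are a $T$-periodic set $E$ of positive measure and $c\in L^1_T$ such that, for every $\alpha\ge1$ and some $\gamma_\alpha\in L^1_T$,
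$$g(t,x,y)\operatorname{sgn}x\ \ge\ \alpha^2\mathbf 1_E(t)|x|-c(t)(|x|+|y|)-\gamma_\alpha(t)\qquad\text{for all }x,y.$$

Under (2), the function $g=f+p$ satisfies (G1) and (G2) with $E=\mathbb R$. To see this, use superlinearity for large $|x|$ and the Carathéodory bound for the remaining $x$.

**Theorem 1.** *Assume (G1) and (G2). Then (3) has a $T$-periodic solution if and only if at least one solution is defined on a closed interval of length $2T$. In particular, this holds for (1) under (2).*

Thus one arbitrary solution replaces the one-parameter family in (A5) and (A5\*). Those conditions imply ours using only the two values $\bar t=0$ and $\bar t=T$. Indeed, the solution with the prescribed data at time $T$ exists on $[0,T]$, and by periodicity it also exists on $[T,2T]$.

Theorem 1 comes from a result on planar systems
$$\dot z=F(t,z),\qquad z\in\mathbb R^2=\mathbb C. \tag{4}$$
Let $\Phi_t(z)$ be the solution with $\Phi_0(z)=z$. Let $D$ be the open set of those $z$ for which it exists on $[0,T]$. For distinct $z,w\in D$, let $\rho(z,w)\in\mathbb R$ be the number of clockwise turns made by $\Phi_t(z)-\Phi_t(w)$ for $0\le t\le T$.

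* **(R)** For each $w\in D$, we have $\rho(z,w)\to+\infty$ as $z\in D$ leaves every compact subset of $D$.

**Theorem 2.** *Under (R), system (4) has a $T$-periodic solution if and only if at least one solution is defined on $[0,2T]$.*

Section 4.2 shows that the rotational hypotheses of [1] imply (R). So Theorem 2 improves the main theorem of [1] in the same way.

The remaining hypothesis in Theorem 1 cannot be removed or shortened.

**Theorem 3.** *Let $T=2\pi$ and $\varepsilon>0$. There is a real-analytic function $f(t,x)$, $T$-periodic in $t$, such that $f(t,x)/x\to+\infty$ uniformly in $t$ as $|x|\to\infty$,*
$$|f(t,x)|\le C(1+|x|)\log^{2+\varepsilon}(2+|x|), \tag{5}$$
*and the equation $\ddot x+f(t,x)=0$ has the following properties.*

*(a) No solution is defined on $[-\pi,\pi]$. In particular, there is no periodic solution of any period.*

*(b) Every solution with Cauchy data at $t=\pi$ has maximal interval $(-\pi,3\pi)$, of length exactly $2T$.*

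*No such example satisfies (5) with $\varepsilon=0$.*

Hence (A5\*) can fail, even for analytic Hamiltonian equations. In Theorem 1 the length $2T$ cannot be reduced, and "closed" cannot be replaced by "open". The smallness of $\lambda$ in [3] cannot be dropped either.

The main new step in Theorem 2 concerns the Poincaré map $P=\Phi_T$, whose domain $D$ may be disconnected. Condition (R) forces the components of $D$ to spiral in one direction and those of $P(D)$ in the other. A lemma of plane topology then shows that, if $D\cap P(D)\neq\emptyset$, some component of $D$ meets its own image. From there we adapt the Poincaré–Bohl argument of [5].

## 2. A lemma on opposite spirals

In Sections 2 and 3, arguments are measured clockwise and in full turns. For a compact path $\gamma$ avoiding a point $q$, let $W(\gamma,q)$ be the increment of a continuous argument of $\gamma-q$. We use four elementary facts.

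* **(W1)** If $\gamma$ lies in an open half-plane whose boundary contains $q$, then $|W(\gamma,q)|<1/2$. This applies to every segment avoiding $q$.
* **(W2)** If $q$ and $q'$ are joined by a polygonal path with $m$ edges that misses $\gamma$, then $|W(\gamma,q)-W(\gamma,q')|\le m$. For one edge, this holds because $(z-q)/(z-q')\notin(-\infty,0]$ off the segment $[q,q']$.
* **(W3)** For a loop $\gamma$, the function $W(\gamma,\cdot)$ is locally constant off $\gamma$ and vanishes on the unbounded complementary component.
* **(W4)** Two paths in a closed rectangle must meet if their four endpoints are distinct and alternate along the boundary.

A *half-open path* is a continuous map $\gamma:[0,1)\to\mathbb C$. We write $W(\gamma,q)=\pm\infty$ if $\gamma$ avoids $q$ on some interval $[s_0,1)$ and $W(\gamma|_{[s_0,s]},q)\to\pm\infty$ as $s\to1$.

**Lemma 4.** *Let $X,Y_+,Y_-\subset\mathbb C$ be open and connected, with $X\cap(Y_+\cup Y_-)=\emptyset$. Let $b\in X$ and $q_\pm\in Y_\pm$. Then there cannot exist half-open paths $\xi_\pm$ in $X$ and $\eta_\pm$ in $Y_\pm$ such that*
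$$W(\xi_+,b)=W(\xi_+,q_+)=W(\eta_+,b)=+\infty,$$
$$W(\xi_-,b)=W(\xi_-,q_-)=W(\eta_-,b)=-\infty.$$

*Proof.* Suppose that they exist, and translate so that $b=0$. Because of $\eta_\pm$, both sets $Y_\pm$ meet the positive real axis. Put
$$d=\inf\{r>0:\ r\in Y_+\cup Y_-\}>0,\qquad I=[0,d].$$
Since $Y_\pm$ are open, $I$ misses both of them. The point $d$ is a limit of real points of at least one of them. Complex conjugation exchanges the roles of the two signs, so we may assume that this set is $Y_-$.

*Step 1: $\xi_+(s)\in I$ for values of $s$ arbitrarily close to $1$.*

Suppose not. After discarding an initial piece, $\xi_+$ misses $I$. Since $X\setminus\{0\}$ is open and connected, there is a compact path $\kappa$ in $X$ from $0$ to the starting point of $\xi_+$ that begins with a radial segment and never returns to $0$.

Lift the concatenation of $\kappa$ and $\xi_+$ to the half-plane $\mathbb R\times[0,\infty)$, using the coordinates $z=re^{-2\pi i\theta}$. Choose the lift $\Gamma_+$ so that $\theta<0$ along $\kappa$. It starts at a point $(\theta_0,0)$ with $\theta_0<0$, and $\theta\to+\infty$ along it. Its image is therefore closed.

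This image misses $\{0\}\times[0,d]$. Hence it also misses $\{0\}\times[0,d']$ for some real $d'\in Y_-$ slightly larger than $d$.

Let $\Gamma_-$ start at $(0,0)$ and follow this vertical segment. Continue it by the lift of a path in $Y_-$ that goes from $d'$ to $\eta_-(0)$ and then follows $\eta_-$. Along $\Gamma_-$ we have $\theta\to-\infty$. Since $X\cap Y_-=\emptyset$, the paths $\Gamma_+$ and $\Gamma_-$ are disjoint.

Choose $n$ such that $\theta>-n$ on $\Gamma_+$ and $\theta<n$ on $\Gamma_-$. Stop $\Gamma_\pm$ when it first reaches $\theta=\pm n$. The stopped paths lie in a rectangle $[-n,n]\times[0,H]$. One joins $(\theta_0,0)$ to the right side, and the other joins $(0,0)$ to the left side. This contradicts (W4).

*Step 2: conclusion.*

By Step 1, there are $s<s'$ with $\xi_+(s),\xi_+(s')\in I$ and $W(\xi_+|_{[s,s']},q_+)>1$. Since $X$ is open, we can replace this piece by a polygonal path in $X$ with the same endpoints and the same winding about $q_+$. Close it up with a segment in $I$.

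We obtain a polygonal loop $\Sigma\subset X\cup I$. It misses $Y_+$, and $W(\Sigma,q_+)\ne0$ by (W1).

Let $z^*$ be a point of $\Sigma$ of largest modulus. By (W3), the open connected set $Y_+$ lies in the disc $\{|z|<|z^*|\}$. By (W1), every compact path $\gamma$ in $Y_+$ satisfies $|W(\gamma,z^*)|<1/2$.

The points $0$ and $z^*$ are joined by a polygonal path in $I\cup\Sigma$, which misses $Y_+$. By (W2), the numbers $W(\gamma,0)$ are uniformly bounded over all compact paths $\gamma$ in $Y_+$. This contradicts $W(\eta_+,0)=+\infty$. ∎

## 3. Proof of Theorem 2

Assume (R). By uniqueness and continuous dependence, $P=\Phi_T$ is a homeomorphism between the open sets $D$ and $P(D)$, and $\rho$ is continuous.

If $w\in D$ and $\gamma$ is a path in $D\setminus\{w\}$ from $z_0$ to $z_1$, then
$$\rho(z_1,w)-\rho(z_0,w)=W(P\circ\gamma,P(w))-W(\gamma,w). \tag{6}$$
Indeed, the map $(t,s)\mapsto\Phi_t(\gamma(s))-\Phi_t(w)$ does not vanish on its parameter rectangle. It therefore has a continuous argument, and (6) follows by evaluating that argument at the four corners.

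**Lemma 5.** *Let $A$ be a component of $D$. Then $A$ contains a half-open path with winding $-\infty$ about every point of $D$. Likewise, $P(A)$ contains a half-open path with winding $+\infty$ about every point of $P(D)$.*

*Proof.* Follow a straight ray from a point of $A$ until it first leaves $A$, or forever if it does not. This gives a half-open path $\gamma$ in $A$ that leaves every compact subset of $D$.

Fix $w\in D$. A tail of $\gamma$ avoids $w$ and has bounded winding about $w$, by (W1). By (R) and (6), $W(P\circ\gamma,P(w))=+\infty$.

Now take such a straight path in $P(A)$, which is a component of $P(D)$, and let $\gamma$ be its preimage. Again $\gamma$ leaves every compact subset of $D$. This time the winding of $P\circ\gamma$ is bounded, so (R) and (6) give $W(\gamma,w)=-\infty$. ∎

**Lemma 6.** *If a component $A$ of $D$ meets $P(A)$, then $P$ has a fixed point.*

*Proof.* Choose $a\in A$ with $b=P(a)\in A$, and a path $\beta$ in $A$ from $a$ to $b$. On $D\setminus\beta$, define the continuous function
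$$\tau(z)=\rho(z,a)-W(\beta,z).$$
Modulo $1$, we have
$$\rho(z,a)\equiv\arg(P(z)-b)-\arg(z-a),\qquad W(\beta,z)\equiv\arg(z-b)-\arg(z-a).$$
Thus
$$\tau(z)\equiv\arg(P(z)-b)-\arg(z-b)\pmod 1. \tag{7}$$
The function $W(\beta,\cdot)$ tends to $0$ at infinity, so it is bounded outside any neighbourhood of $\beta$. By (R), $\tau(z)\to+\infty$ as $z$ leaves every compact subset of $D$.

Let $V$ be an open neighbourhood of $\beta$ with compact closure in $D$. Choose $k\in\mathbb Z+\frac12$ with $k>\max_{\partial V}\tau$, and put
$$U=V\cup\{z\in D\setminus\beta:\ \tau(z)<k\}.$$
This set is open, contains $\overline V$, and has compact closure in $D$. On $\partial U$ we have $\tau=k$.

By (7), for each $z\in\partial U$ there is $\mu>0$ such that $P(z)-b=-\mu(z-b)$. Equivalently, $z-P(z)=(1+\mu)(z-b)$. Since $b\in U$, a linear homotopy gives
$$\deg(\mathrm{id}-P,U,0)=\deg(\mathrm{id}-b,U,0)=1.$$
So $P$ has a fixed point in $U$. ∎

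*Proof of Theorem 2.* Necessity is clear. Conversely, a solution on $[0,2T]$ gives a point $a\in D$ with $b=P(a)\in D$. Let $A$ and $B$ be the components of $D$ containing $a$ and $b$.

Suppose that $P$ has no fixed point. By Lemma 6,
$$A\cap P(A)=\emptyset,\qquad B\cap P(B)=\emptyset.$$
Since $b\in B\cap P(A)$, it follows that $A\ne B$. Hence $A\cap B=\emptyset$ and $P(A)\cap P(B)=\emptyset$. Set
$$X=B\cup P(A),\qquad Y_-=A,\qquad Y_+=P(B),\qquad q_-=a,\qquad q_+=P(b).$$
These three sets are open and connected, and $X$ misses $Y_+\cup Y_-$.

The points $b,q_-$ belong to $D$. So Lemma 5 gives paths $\xi_-$ in $B$ and $\eta_-$ in $A$ with winding $-\infty$ about both. The points $b,q_+$ belong to $P(D)$. So it also gives paths $\xi_+$ in $P(A)$ and $\eta_+$ in $P(B)$ with winding $+\infty$ about both.

This contradicts Lemma 4. Hence $P$ has a fixed point, which yields a $T$-periodic solution. ∎

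## 4. Verifying condition (R)

### 4.1. Proof of Theorem 1

Conditions (G1) and (G2) are invariant under time translation, so we may take the given interval to be $[0,2T]$. It suffices to prove (R) for the system in $z=(x,\dot x)$.

Let $u$ be a solution on $[0,T]$. Let $x_n$ be solutions on $[0,T]$ whose initial points leave every compact subset of $D$. By the Arzelà–Ascoli theorem, the initial points of the solutions with $\max_{[0,T]}|(x,\dot x)|\le M$ form a compact subset of $D$. Hence $w_n=x_n-u$ satisfies
$$\max_{[0,T]}|(w_n,\dot w_n)|\to\infty. \tag{8}$$
By uniqueness, for large $n$ the zeros of $w_n$ are simple. Their number $K_n$ is therefore finite.

Each $w_n$ solves $\ddot w+G(t,w,\dot w)=0$, where
$$G(t,w,v)=g(t,u+w,\dot u+v)+\ddot u.$$
On $[0,T]$, the function $G$ again satisfies (G1) and (G2). This is clear for (G1). For (G2), put $M=\|u\|_\infty$, and use (G2) for $g$ when $|w|>M$ and (G1) when $|w|\le M$. The new coefficient $c+c_{2M}$ is still independent of $\alpha$. From now on, $c,c_R,\gamma_\alpha$ refer to $G$.

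*Bounds between zeros.* Let $w=w_n$, and let $J\subset[0,T]$ be a closed interval on which $w$ does not change sign. We claim that a bound on $|(w,\dot w)|$ at one point $t_0\in J$ gives a bound on all of $J$, independent of $n$, $J$ and $t_0$.

The form of (G1) and (G2) is preserved by $w\mapsto-w$ and by time reversal. So it suffices to treat $w\ge0$ and $t\ge t_0$. By (G2), the function $\psi=1+w+\max(\dot w,0)$ satisfies
$$\dot\psi\le(1+c+\gamma_1)\psi\quad\text{a.e.}$$
Gronwall's inequality bounds $w$. Then (G1) and a second application of Gronwall's inequality bound $|\dot w|$. This proves the claim.

*The number of zeros tends to infinity.* Suppose that $K_n\le K$ along a subsequence. Applying the claim at most $K+1$ times and using (8), we get
$$m_n:=\min_{[0,T]}|(w_n,\dot w_n)|\to\infty.$$
For $\alpha\ge1$, write $\alpha w_n=r\sin\theta$ and $\dot w_n=r\cos\theta$, with $\theta$ continuous and in radians. Then $r\ge m_n$, and (G2) gives
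$$\dot\theta=\frac{\alpha(\dot w_n^2+w_nG)}{r^2}\ \ge\ \alpha\mathbf 1_E-2c-\frac{\gamma_\alpha}{m_n}.$$
On the other hand, $\theta(T)-\theta(0)\le(K+1)\pi$. Letting $n\to\infty$ gives
$$(K+1)\pi\ge\alpha\,|E\cap[0,T]|-2\int_0^Tc,$$
which is false for large $\alpha$. Hence $K_n\to\infty$.

The curve $(w_n,\dot w_n)$ crosses the vertical axis only clockwise. It therefore makes at least $(K_n-1)/2$ clockwise turns. This proves (R), and Theorem 1 follows from Theorem 2. ∎

**Corollary 7.** *Assume (G1) and (G2). Each of the following conditions implies that (3) has a $T$-periodic solution.*

*(i) Some solution, bounded or not, is defined on a half-line. In particular, a subharmonic solution suffices.*

*(ii) $g=f(t,x)$, and for some $R>0$ the potential $V(t,x)=\int_0^xf(t,\xi)\,d\xi$ satisfies*
$$\int_0^T\max_{|x|\le R}V(t,x)\,dt<\frac{R^2}{2T}.$$

*Proof.* Part (i) is immediate. For (ii), the direct method gives a minimizer of
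$$\mathcal A(x)=\int_0^{2T}\Big(\tfrac12\dot x^2-V(t,x)\Big)dt$$
on $\{x\in H^1_0(0,2T):\|x\|_\infty\le R\}$. If $\|x\|_\infty=R$, then $2R\le\sqrt{2T}\,\|\dot x\|_2$, and so
$$\mathcal A(x)\ge \frac{R^2}{T}-2\int_0^T\max_{|\xi|\le R}V(t,\xi)\,dt>0=\mathcal A(0).$$
The minimizer therefore has $\|x\|_\infty<R$ and solves the equation on $[0,2T]$. ∎

Condition (ii) is only an upper bound on the potential, and no Cauchy problem has to be estimated.

There is also a multiplicity consequence. Suppose that $p=0$ and that $f$ is continuous, continuously differentiable in $x$, and satisfies (2). Then one $T$-periodic solution implies infinitely many ([5, Section 3], using [6]). By Theorem 1, one solution on $[0,2T]$ already implies infinitely many $T$-periodic solutions.

### 4.2. The systems of Cagnetta and Gidoni

Let $\Omega(t,z)=-\operatorname{Im}(F(t,z)/z)$ be the clockwise angular velocity. Fix a smooth function $\chi:\mathbb C\to[0,1]$ that vanishes near $0$ and equals $1$ outside a disc. As long as the solution exists, put
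$$\operatorname{rot}_t(z)=\frac1{2\pi}\int_0^t\chi(\Phi_s(z))\,\Omega(s,\Phi_s(z))\,ds.$$
Consider the following conditions.

* **(C1)** $\chi(z)\Omega(t,z)\ge-k(t)$ for some $k\in L^1_T$.
* **(C2)** If $\Phi_t(z)$ blows up at $t_*\in(0,T]$, then $\operatorname{rot}_t(z)\to+\infty$ as $t\uparrow t_*$.
* **(C3)** $\operatorname{rot}_T(z)\to+\infty$ as $|z|\to\infty$ with $z\in D$.

These correspond to hypotheses (A6), (A4) and (A5) of [1], respectively. The cutoff makes them meaningful without a continuability assumption.

The hypotheses of the main theorem of [1] imply (C1)–(C3). Indeed, that theorem assumes that all solutions through the origin during $[0,T]$ exist on $[0,T]$. By continuous dependence, the solutions that meet a small disc about the origin then exist on $[0,T]$ and start in a compact set [1, Proposition 4.1]. If $\chi=1$ outside that disc, the cutoff has no effect on (C2) and (C3). Condition (C1) follows from their lower bound on $\Omega$ near infinity and the Carathéodory bound.

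**Corollary 8.** *Conditions (C1)–(C3) imply (R). Under them, one solution on $[0,2T]$ gives a $T$-periodic solution of (4).*

*Proof.* Let $z_n\in D$ leave every compact subset of $D$. We first show that $\operatorname{rot}_T(z_n)\to+\infty$. By (C3), it suffices to consider a subsequence converging to some $z\notin D$. Let $t_*\le T$ be the blow-up time of $z$. For $t<t_*$, continuous dependence and (C1) give
$$\liminf_n\operatorname{rot}_T(z_n)\ge\operatorname{rot}_t(z)-\frac1{2\pi}\int_0^Tk.$$
Now let $t\uparrow t_*$ and use (C2).

Fix $w\in D$, and write $u(t)=\Phi_t(w)$ and $\zeta(t)=\Phi_t(z_n)$. There is $\delta>0$ such that $|\zeta-u|\ge\delta$ on $[0,T]$ for all large $n$. Otherwise, continuous dependence would give a subsequence $z_n\to w$.

Take a smooth function $\psi:\mathbb C\to[0,1]$ that vanishes for $|z|\le2\|u\|_\infty+1$ and equals $1$ outside a disc. Put
$$H(t)=\psi(\zeta)\operatorname{Im}\log(1-u/\zeta),$$
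with the principal logarithm. Then $H$ is absolutely continuous and $|H|\le\pi/2$. Consider
$$e(t)=\operatorname{Im}\frac{\dot\zeta-\dot u}{\zeta-u}-\chi(\zeta)\operatorname{Im}\frac{\dot\zeta}{\zeta}-\dot H.$$
This vanishes a.e. when $\zeta(t)$ is outside a fixed large disc. Inside that disc, $|e|\le C(|\dot\zeta|+|\dot u|)$, which is bounded by an integrable function independent of $n$.

Integrating $e$ shows that $\rho(z_n,w)-\operatorname{rot}_T(z_n)$ is bounded. This proves (R). ∎

## 5. Proof of Theorem 3

Write $\langle x\rangle=\sqrt{1+x^2}$. The construction is based on the resonant equation
$$x''+x=\tfrac12\langle x\rangle\cos s.$$
Its solutions with $x'(0)\ge0$ grow exponentially in forward time. By symmetry, those with $x'(0)\le0$ do so in backward time. We compress the whole $s$-axis into one period, and let the frequency increase very slowly with the amplitude to obtain superlinearity.

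Testing a resonant equation against $\cos s$ is a classical device; see Lazer–Leach [8]. Accumulating infinitely many resonant impulses in finite time is the idea behind [2].

### 5.1. The equation

Fix an odd positive integer $m$ with $4/m<\varepsilon$, and put
$$h(t)=\tan(t/2)+\tan^m(t/2).$$
On $(-\pi,\pi)$, the derivatives $\dot h$ and $\ddot h$ are polynomials in $\tan(t/2)$ of degrees $m+1$ and $m+2$. They satisfy
$$\dot h\ge\tfrac12,\qquad |\ddot h|\le C\dot h^2,\qquad \dot h\le C(1+|h|)^{1+1/m}, \tag{9}$$
where $C$ depends only on $m$.

For a constant $L\ge3$ to be chosen later, define
$$\ell(x)=L+\log\langle x\rangle,\qquad \sigma(x)=\log\ell(x),$$
$$\omega(t,x)=\frac{\sigma}{\dot h^{-1}+\ell^{-1-2/m}},\qquad \Theta(t,x)=\frac{\sigma h}{1+\ell^{-4}h^2},$$
and
$$f(t,x)=\omega^2\Big(x-\tfrac12\langle x\rangle\cos\Theta\Big). \tag{10}$$

Near $t=\pi$, the reciprocals $h^{-1}$ and $\dot h^{-1}$ are analytic, and $\Theta=\sigma h^{-1}/(h^{-2}+\ell^{-4})$. Thus $f$ is real-analytic on $\mathbb R^2$. It is even and $2\pi$-periodic in $t$.

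We have
$$\sigma/3\le\omega\le\sigma\ell^{1+2/m}.$$
The lower bound gives uniform superlinearity, since $\sigma(x)\to\infty$. The upper bound gives (5).

**Lemma 9.** *Suppose that $|f(t,x)|\le C\langle x\rangle(1+\log\langle x\rangle)^2$ for $t$ in a compact interval. Then solutions of $\ddot x+f(t,x)=0$ do not blow up in that interval.*

*Proof.* Put $k=1+\log\langle x\rangle$ and $\mathcal E=\dot x^2+\langle x\rangle^2k^2\ge1$. Then
$$|\dot{\mathcal E}|\le(2C+4)|\dot x|\langle x\rangle k^2\le(C+2)\,\mathcal E\,(1+\log\mathcal E).$$
So $\log(1+\log\mathcal E)$ is Lipschitz. ∎

Lemma 9 proves the last sentence of Theorem 3. It also applies to (10) on every compact subinterval of $(-\pi,\pi)$, because $\omega\le\sigma\dot h$ there. Hence solutions of our equation can blow up only at odd multiples of $\pi$.

### 5.2. A robust growth estimate

**Lemma 10.** *There are constants $\delta\in(0,\frac12)$ and $\kappa,C_0>0$ with the following property. Let $x,y\in C^1([0,S])$ and $N=\sqrt{1+x^2+y^2}$. Suppose that $y(0)\ge0$ and*
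$$\Big|\frac{dx}{ds}-y\Big|+\Big|\frac{dy}{ds}+x-\tfrac12\langle x\rangle\cos s\Big|\le\delta N. \tag{11}$$
*Then $\log N(S)\ge\kappa S-C_0$.*

*Proof.* For $\delta<\frac12$, inequality (11) gives $|NN'|\le\frac12|y|\langle x\rangle+\delta N^2\le N^2$. Thus $|N'|\le N$.

We claim that, for some $\delta\in(0,\frac12)$, every pair satisfying (11) on $[0,2\pi]$ obeys
$$y(2\pi)\ge y(0)+\delta N(0). \tag{12}$$
Otherwise, take $\delta_j\to0$ and corresponding pairs $(x_j,y_j)$ violating (12). The functions $(x_j,y_j)/N_j(0)$ are uniformly bounded and uniformly Lipschitz. Along a subsequence, they converge uniformly to some $(X,Y)$, and $1/N_j(0)\to\nu$. The limit satisfies
$$X'=Y,\qquad Y'=-X+\tfrac12\sqrt{\nu^2+X^2}\,\cos s,$$
$$\nu^2+X(0)^2+Y(0)^2=1,\qquad Y(2\pi)\le Y(0).$$
However,
$$(Y\cos s+X\sin s)'=\tfrac12\sqrt{\nu^2+X^2}\,\cos^2s.$$
Integration over $[0,2\pi]$ forces $\nu=0$ and $X\equiv0$. Then $Y\equiv0$, which contradicts the normalization. This proves the claim.

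Apply (12) on successive periods. Since $y(0)\ge0$ and $N\ge\max(1,y)$, we obtain
$$N(2\pi n)\ge\delta(1+\delta)^{n-1}\qquad\text{whenever }0\le 2\pi n\le S.$$
Together with $|N'|\le N$, this proves the lemma with $\kappa=\log(1+\delta)/(2\pi)$. ∎

### 5.3. Reduction to the model

Let $x$ be any solution on $[0,\pi)$ of the equation defined by (10). Define $N=N(t)\ge1$ implicitly by
$$N^2=1+x^2+\frac{\dot x^2}{\dot h^2\,\log^2(L+\log N)}.$$
The left side minus the right side has positive $N$-derivative. It is nonpositive at $N=1$ and tends to $+\infty$ with $N$. So $N(t)$ is well defined and smooth.

Set
$$\Lambda=L+\log N,\qquad\lambda=\log\Lambda,\qquad y=\frac{\dot x}{\lambda\dot h},\qquad s=\lambda h.$$
Then $N^2=1+x^2+y^2$. Along the solution, $\ell\le\Lambda$ and $\sigma\le\lambda$.

**Lemma 11.** *Let $\delta,\kappa$ be as in Lemma 10. For all sufficiently large $L$, the following holds for every solution. At each $t\in[0,\pi)$ where $\kappa s\le\Lambda$, we have $\dot s>0$, and (11) holds with $d/ds=\dot s^{-1}\,d/dt$.*

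*Proof.* Write $\partial=(\lambda\dot h)^{-1}d/dt$ and
$$q=\frac{\omega}{\lambda\dot h}=\frac{\sigma}{\lambda}\cdot\frac1{1+\ell^{-1-2/m}\dot h}\in(0,1].$$
Direct differentiation gives
$$\partial x=y,\qquad \partial y=-q^2\Big(x-\tfrac12\langle x\rangle\cos\Theta\Big)-\frac1\lambda\Big(\partial\lambda+\frac{\ddot h}{\dot h^2}\Big)y, \tag{13}$$
$$\partial\lambda=\frac{\partial N}{N\Lambda},\qquad \partial s=1+h\,\partial\lambda. \tag{14}$$
Substituting into $N\partial N=x\,\partial x+y\,\partial y$, we find
$$\Big(N+\frac{y^2}{N\Lambda\lambda}\Big)\partial N=xy-q^2y\Big(x-\tfrac12\langle x\rangle\cos\Theta\Big)-\frac{\ddot h}{\lambda\dot h^2}y^2.$$
By (9), there is a constant $C_1$, depending only on $m$, such that $|\partial N|\le C_1N$. Hence $|\partial\lambda|\le C_1/\Lambda$.

Below, $o(1)$ denotes a quantity that tends to $0$ as $L\to\infty$, uniformly over all solutions and all times at which $\kappa s\le\Lambda$. At such times,
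$$0\le h\le\frac{\Lambda}{\kappa\log L}.$$
So (14) gives $\partial s=1+o(1)$. The last term of $\partial y$ in (13) is $o(1)N$.

It remains to estimate
$$\Delta=q^2\Big(x-\tfrac12\langle x\rangle\cos\Theta\Big)-\Big(x-\tfrac12\langle x\rangle\cos s\Big).$$
Put $\mu=\delta/4$ and $M=\log(1/\mu)$. If $\langle x\rangle\le\mu N$, then $|\Delta|\le3\mu N$.

Suppose instead that $\langle x\rangle>\mu N$. Then $0\le\Lambda-\ell\le M$. For large $L$, it follows that
$$0\le\lambda-\sigma\le\frac M\ell,\qquad h\le\frac{2\ell}{\kappa\log L}\le\ell.$$
By (9), $\ell^{-1-2/m}\dot h=O(L^{-1/m})$. Hence $q=1+o(1)$. Moreover,
$$|\Theta-s|\le\sigma h^3\ell^{-4}+(\lambda-\sigma)h\le\frac{\log\ell}{\ell}+\frac{2M}{\kappa\log L}=o(1).$$
So $\Delta=o(1)N$ in this case.

In both cases, therefore,
$$\partial x=y,\qquad \Big|\partial y+x-\tfrac12\langle x\rangle\cos s\Big|\le\Big(\tfrac34\delta+o(1)\Big)N.$$
In particular, $|\partial x|+|\partial y|=O(N)$. Dividing these derivatives by $\partial s=1+o(1)$ changes them by $o(1)N$. This gives (11) for large $L$. ∎

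### 5.4. Every solution blows up

Fix $L>C_0$ large enough for Lemma 11. Let $x$ be a solution with $\dot x(0)\ge0$. By Lemma 9, it is defined on $[0,\pi)$. At $t=0$ we have $y\ge0$ and $\kappa s=0<\Lambda$.

Suppose that there is a first time $t_1<\pi$ at which $\kappa s=\Lambda$. By Lemma 11, we may use $s$ as the independent variable on $[0,t_1]$, and (11) holds there. Lemma 10 gives
$$\Lambda(t_1)=L+\log N(t_1)\ge L-C_0+\kappa s(t_1)>\kappa s(t_1),$$
a contradiction.

Thus $\kappa s<\Lambda$ on all of $[0,\pi)$. The same two lemmas now give
$$\log N(t)\ge\kappa s(t)-C_0\ge\kappa h(t)-C_0\longrightarrow+\infty\qquad\text{as }t\uparrow\pi.$$
Since $|y|\le2|\dot x|$, we conclude that $|x|+|\dot x|\to\infty$ as $t\uparrow\pi$.

If $\dot x(0)\le0$, apply this to $x(-t)$, which is a solution because $f$ is even in $t$. Then $x$ blows up as $t\downarrow-\pi$. This proves (a).

Finally, a solution with data at $t=\pi$ exists near $\pi$. It extends to $(-\pi,3\pi)$, because blow-up occurs only at odd multiples of $\pi$. By (a) and periodicity, it extends to neither endpoint. This proves (b) and completes the proof of Theorem 3. ∎

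**Remark.** As in [1] and [5], our existence theorems assume uniqueness for Cauchy problems. Also, the function (10) grows too slowly to satisfy the Ambrosetti–Rabinowitz condition. We do not decide whether that stronger condition alone forces $\ddot x+f(t,x)=0$ to have a periodic solution. By Theorem 1, it would suffice to find one solution on $[0,2T]$.

## References

1. A. Cagnetta, P. Gidoni, *Existence of a periodic solution for superquadratic Hamiltonian systems with possible finite-time blow-up*, arXiv:2604.22707 (2026).
2. C. V. Coffman, D. F. Ullrich, *On the continuation of solutions of a certain non-linear differential equation*, Monatsh. Math. 71 (1967), 385–392.
3. G. Feltrin, A. Fonda, A. Sfecci, *A Poincaré–Birkhoff theorem for multivalued successor maps with applications to periodic superlinear Hamiltonian systems*, arXiv:2410.21045 (2024).
4. S. Fučík, V. Lovicar, *Periodic solutions of the equation $x''(t)+g(x(t))=p(t)$*, Časopis Pěst. Mat. 100 (1975), 160–175.
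5. P. Gidoni, *Existence of a periodic solution for superlinear second order ODEs*, J. Differential Equations 345 (2023); arXiv:2108.13722.
6. P. Hartman, *On boundary value problems for superlinear second order differential equations*, J. Differential Equations 26 (1977), 37–53.
7. H. Jacobowitz, *Periodic solutions of $x''+f(x,t)=0$ via the Poincaré–Birkhoff theorem*, J. Differential Equations 20 (1976), 37–52.
8. A. C. Lazer, D. E. Leach, *Bounded perturbations of forced harmonic oscillators at resonance*, Ann. Mat. Pura Appl. 82 (1969), 49–68.
9. J. L. Massera, *The existence of periodic solutions of systems of differential equations*, Duke Math. J. 17 (1950), 457–475.
10. Qian and coauthors, *The existence of periodic solution for superlinear second order ODEs by a new fixed point approach* (2024), as cited in [1].
11. M. Struwe, *Multiple solutions of anticoercive boundary value problems for a class of ordinary differential equations of second order*, J. Differential Equations 37 (1980), 285–295.
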